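# The Sum Degrees of Freedom of the Many-User MIMO Interference Channel with Delayed Local CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sum degrees of freedom (DoF) of the $K$-user interference channel with $M\ge KN$ antennas per transmitter and $N$ antennas per receiver are shown to be $(\tfrac12+o(1))N\sqrt K$ under delayed local channel state information at the transmitters (CSIT), where each transmitter learns only the past states of its own outgoing links. For $N=1$, the previously known inner bound tends to $64/15$ and the previously known outer bound grows as $K/\ln K$. The new outer bound holds for arbitrary codes and any number of antennas. It is obtained by quantizing each input at the resolution to which a group of receivers can recover it, and then bounding the overlap between the signal levels that carry different messages. A multi-phase scheme, in which the transmitters first take turns creating side information and then transmit in groups of about $\sqrt K$, attains the outer bound to first order.

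## I. INTRODUCTION

The $K$-user interference channel (IC) describes transmitters that share a medium but not their messages. Under fast fading, the channel knowledge that such a transmitter can most easily obtain is the past state of the links leaving its own antennas, since the receivers can feed it back without any exchange among transmitters. This is the *delayed local CSIT* model of [1]. Its basic question is how much multiplexing gain survives when the data are distributed and the channel knowledge is both distributed and outdated.

Maddah-Ali and Tse [2] showed that a broadcast channel with $K$ single-antenna receivers, at least $K$ transmit antennas and delayed CSIT has $K/(1+\frac12+\dots+\frac1K)$ sum-DoF. For the IC with $K$ antennas per transmitter, single-antenna receivers and delayed local CSIT, successive schemes achieved $K^2/(K^2-K+1)$ in [1], $2K/(K+1)$ in [3], and a value tending to $64/15$ in [4]. The last was extended to multi-antenna receivers in [5]. The available outer bound lets the transmitters cooperate and applies [2]. Hao and Clerckx [4] point out that the underlying degraded-channel argument is loose when a receiver hears several interferers. To our knowledge, it was not known whether the sum-DoF in this model are bounded.

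More is known under *global* delayed CSIT, where every transmitter learns the past states of all links. In that model, bounded DoF were conjectured for the single-antenna IC in [6], and $\lfloor\sqrt K\rfloor/2$ DoF were later achieved in [7]. Converses with distributed transmitters are known for the two-user MIMO IC [8] and for the two-user erasure IC with local delayed CSIT [9]. For linear schemes, they are also known for the X channel and the three-user IC [10].

This paper determines the sum-DoF under delayed local CSIT to first order in $K$, including the constant. We give a linear scheme with more than $N\sqrt K/2$ DoF, and we prove that no code achieves more than $(\frac12+o(1))N\sqrt K$. The converse treats the other users' signals as a background that a given transmitter cannot anticipate. It then splits the signal levels of that transmitter into those that a group of receivers can recover and those that can be erased from the background at a small cost. A second-moment argument limits how many messages can share the same levels.

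Several ingredients come from earlier work. The rounding of the channel and the estimate of the probability that two codewords have the same image follow the aligned image sets method of Davoodi and Jafar [11]. For linear codes without a background, a split into slots where the inputs are and are not recoverable appears in [10]. Conditionally independent copies are a standard device in information inequalities [12]. The scheme uses the retransmission of overheard equations from [2] and the simultaneous delivery of already-known symbols from [3], [4] and [6]. Unlike in [4], no receiver is ever asked to decode another user's symbols from later transmissions.

Sections II and III give the model and the main result. Section IV develops a general outer bound and Section V the achievability scheme. The outer bound is specialized to any number of users in Section VI and to many users in Section VII. Section VIII discusses the result and Section IX concludes.

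We write $[K]=\{1,\dots,K\}$, and $A\cup k$ for $A\cup\{k\}$. A set used as a subscript denotes a tuple, as in $W_J=(W_j)_{j\in J}$. Floors and remainders act separately on the real and imaginary parts of each coordinate.

## II. THE CHANNEL MODEL

There are $K\ge2$ transmitters with $M$ antennas each and $K$ receivers with $N$ antennas each. Transmitter $j$ has a message $W_j$ for receiver $j$, and the messages are independent and uniform. In slot $t\in[n]$, receiver $k$ observes

$$Y_k(t)=\sum_{j=1}^K G_{kj}(t)X_j(t)+Z_k(t).$$

All entries of the matrices $G_{kj}(t)\in\mathbb C^{N\times M}$ and of the noise vectors $Z_k(t)$ are i.i.d. $\mathcal{CN}(0,1)$. The inputs satisfy $\frac1n\sum_t\mathbb E\|X_j(t)\|^2\le P$.

The receivers know the collection $\mathcal G$ of all channel matrices. Under delayed local CSIT, $X_j(t)$ is an arbitrary measurable function of

$$W_j\quad\text{and}\quad\{G_{kj}(t'):k\in[K],\ t'<t\}.$$

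Let $C_\Sigma(P)$ be the supremum of the sum rates achievable with vanishing error probability. The sum-DoF are

$$d_\Sigma=\limsup_{P\to\infty}\frac{C_\Sigma(P)}{\log_2P}.$$

## III. MAIN RESULT

**Theorem 1.** *Under delayed local CSIT, if $M\ge KN$, then*

$$d_\Sigma\ \ge\ \max_{1\le \ell\le K-1}\frac{NK(\ell+1)}{K+\ell^2}\ >\ \frac N2\sqrt K. \tag{1}$$

*For all $M$, $N$ and $K\ge4$,*

$$d_\Sigma\le 3N(\sqrt K+1). \tag{2}$$

*Moreover, there is a sequence $\eta_K\to0$, independent of $M$ and $N$, such that*

$$d_\Sigma\le\left(\tfrac12+\eta_K\right)N\sqrt K. \tag{3}$$

*In particular, $d_\Sigma=(\frac12+o(1))N\sqrt K$ as $K\to\infty$ with $M\ge KN$.*

*Proof:* Inequality (1) is proved in Section V. Inequalities (2) and (3) are derived from the general outer bound of Section IV in Sections VI and VII, respectively. ∎

**Corollary 1.** *For $N=1$ and $M\ge K$, sharing the messages and the delayed CSIT among the transmitters multiplies the sum-DoF by $(2+o(1))\sqrt K/\ln K$.*

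*Proof:* Sharing creates a broadcast channel with at least $K$ transmit antennas, whose sum-DoF are $K/(1+\frac12+\dots+\frac1K)$ by [2]. ∎

## IV. GENERAL OUTER BOUND

We first replace the received signals by arrays of digits. We then construct a quantization of each input from a posterior copy of its message. Finally, we bound the sum rate through the overlaps of the digits that carry different messages.

### A. A finite-alphabet channel

Let $L=\lceil\frac12\log_2P\rceil$. Fix a code with sum rate at least $C_\Sigma(P)-1$, long and reliable enough that Fano's inequality leaves at most $n$ bits of uncertainty about each message.

All entropies are conditioned on $\mathcal G$ and, unless stated otherwise, **measured in units of $2NnL$ bits**. We write $a\lesssim b$ if $a\le b+\delta_L$, where $\delta_L\to0$ as $L\to\infty$. The term $\delta_L$ may depend on $K,M,N$, but not on $n$ or on the code. With $\bar d=\frac1K\sum_kH(W_k)$, we have

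$$d_\Sigma=NK\limsup_{P\to\infty}\bar d. \tag{4}$$

Define the contribution of transmitter $j$ at receiver $k$ as

$$C_{kj}=\big(\lfloor G_{kj}(t)X_j(t)\rfloor \bmod 2^L\big)_{t\in[n]}.$$

Such arrays are added modulo $2^L$. A *cell* is a pair $(t,l)\in[n]\times[L]$. The *digit* of an array $V$ in this cell consists of the $2N$ bits of weight $2^{l-1}$ in $V(t)$. Thus $H(V)\le1$. For a possibly random set of cells $\mathcal A$, let $V_{\mathcal A}$ denote the digits in $\mathcal A$, and let $\mu(\mathcal A)=\mathbb E|\mathcal A|/(nL)$.

For each receiver $k$, draw a fresh independent copy of all $K$ messages. For $S\subseteq[K]$, the *background* $F_k^S$ is the sum $\sum_{i\in S}C_{ki}$ computed from these copies and the true channels. Let

$$V_k^{J,S}=\sum_{j\in J}C_{kj}+F_k^S,\qquad V_A^{J,S}=(V_k^{J,S})_{k\in A}.$$

Appendix B shows that

$$H(W_k)\lesssim I(W_k;C_{kk}+F_k^S),\qquad k\notin S. \tag{5}$$

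### B. Patterns and erasure costs

A *pattern* is a set of cells of the form $\mathcal T=\{(t,l):l\le\theta_t\}$, with $\theta_t\in\{0,\dots,L\}$. Unions and intersections of patterns are patterns. The input of transmitter $j$ quantized by $\mathcal T$ is

$$Q_j(\mathcal T)=\big(\lfloor X_j(t)/2^{\theta_t}\rfloor\big)_{t\in[n]}.$$

If $\mathcal U\subseteq\mathcal T$, then $Q_j(\mathcal U)$ determines $Q_j(\mathcal T)$.

Let $J,S,A\subseteq[K]$ be pairwise disjoint, with $J$ and $A$ nonempty. Using fresh randomness, draw a conditionally independent copy $(W'_J,F'_A)$ of $(W_J,F_A^S)$ given $(V_A^{J,S},\mathcal G)$. Let $X'_J(t)$ be the stacked input generated by $W'_J$. The *raw pattern* of $(J,S,A)$ has as $\theta_t$ the least $l\in\{0,\dots,L-1\}$ such that

$$\|X_J(t)-X'_J(t)\|\le2^l,$$

and $\theta_t=L$ if there is no such $l$.

Define $\mathcal T(J,S,A)$ as the intersection of the raw patterns of $(J,S,A')$ over all nonempty $A'\subseteq A$. For $A=\emptyset$, it is the set of all cells. Thus $\mathcal T(J,S,A)$ shrinks as $A$ grows.

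Let $\Theta$ be the collection of all raw patterns. It has at most $4^Kn\log_2(L+1)$ bits, so $H(\Theta)\lesssim0$. From now on, entropies are also conditioned on $\Theta$ unless stated otherwise. Inserting or deleting $\Theta$ in a conditioning changes an entropy by at most $H(\Theta)$, so the independence of the messages and backgrounds can still be used up to $\lesssim$.

For any pattern $\mathcal T$ determined by $\Theta$, and any arrays $V_1,\dots,V_p$ with $p\le K$, Appendix B shows that

$$H\big((C_{kj})_{\mathcal T^c}\mid Q_j(\mathcal T)\big)\lesssim0, \tag{6}$$

$$H\big((V_1\pm\dots\pm V_p)_{\mathcal T^c}\mid (V_1)_{\mathcal T^c},\dots,(V_p)_{\mathcal T^c}\big)\lesssim0. \tag{7}$$

The *erasure cost* of $\mathcal T$ in an array $V$ is

$$e(\mathcal T;V)=\mu(\mathcal T)+H(V_{\mathcal T^c})-H(V).$$

This is the entropy that $V$ gains when its digits in $\mathcal T$ are replaced by uniform ones. Since a digit has at most $2N$ bits, for $\mathcal U\subseteq\mathcal T$ we have

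$$0\le e(\mathcal U;V)\le e(\mathcal T;V)\le e(\mathcal U;V)+\mu(\mathcal T\setminus\mathcal U). \tag{8}$$

Submodularity of entropy and $e\ge0$ give

$$e(\mathcal T\cup\mathcal T';V)\le e(\mathcal T;V)+e(\mathcal T';V). \tag{9}$$

The next lemma is where the delay and the locality of the CSIT are both needed.

**Lemma 1.** *The pattern $\mathcal T=\mathcal T(J,S,A)$ satisfies*

$$H(Q_j(\mathcal T))\lesssim I(W_j;V_A^{J,S}),\qquad j\in J, \tag{10}$$

$$\sum_{k\in A}e(\mathcal T;F_k^S)\lesssim I(W_J;V_A^{J,S}). \tag{11}$$

*Proof:* See Appendix A. ∎

### C. Averaging over users

The code need not be symmetric, so we average over users. Angle brackets denote the average over uniformly chosen, pairwise disjoint index sets of the stated sizes. Throughout, $|A|=r$ and $|S|=s$. Conditioning on $\mathcal G$ only, define

$$\varphi(r,s)=\big\langle I(W_j;V_A^{\{j\},S})\big\rangle,\qquad f(s)=\big\langle H(F_k^S)\big\rangle .$$

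**Lemma 2.** *The ratio $\varphi(r,s)/r$ is nonincreasing in both $r$ and $s$. For $0\le s'\le s\le K-2$,*

$$f(s')+(s-s'+1)\,\varphi(1,s)\le1. \tag{12}$$

*Proof:* Enlarging $S$ adds independent noise, which gives monotonicity in $s$. The backgrounds of different receivers are independent, so

$$I(W_j;V_A^{\{j\},S})=H(V_A^{\{j\},S})-\sum_{k\in A}H(F_k^S).$$

Monotonicity in $r$ now follows from Han's inequality [13, Sec. 17.6], which states that the average entropy per variable of a uniformly chosen subset is nonincreasing in the size of the subset. Finally, $\varphi(1,i)=f(i+1)-f(i)$. Summing over $s'\le i\le s$ and using $f(s+1)\le1$ gives (12). ∎

With $S$ understood, write

$$\mathcal T_j^A=\mathcal T(\{j\},S,A),\qquad \mathcal T_J^A=\bigcup_{j\in J}\mathcal T_j^A,\qquad \psi(r,s)=\big\langle H(Q_j(\mathcal T_j^A))\big\rangle .$$

The function $\psi$ is nondecreasing in $r$. Lemmas 1 and 2 give

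$$\psi(r,s)\lesssim r\,\varphi(1,s),\qquad \big\langle e(\mathcal T_j^{A\cup k};F_k^S)\big\rangle\lesssim\frac{\varphi(r+1,s)}{r+1}. \tag{13}$$

### D. A second-moment bound

Let $A,S,J$ be disjoint, with $|J|=m\ge2$. For $k\in J$, set $\mathcal E_k=\mathcal T_{J\setminus k}^{A\cup k}$. Let $\mathcal D$ be any pattern determined by $\Theta$ and the index sets, the same for all $k\in J$. It may involve further random index sets, which are then included in the averages. With $k$ uniform in $J$, define

$$\lambda=\big\langle e(\mathcal E_k;F_k^S)-e(\mathcal E_k;C_{kk}+F_k^S)\big\rangle,$$

$$\kappa=\big\langle H(Q_k(\mathcal D))\big\rangle,\qquad \Delta=\psi(r+1,s)-\psi(r,s).$$

**Lemma 3.**

$$\bar d\ \lesssim\ \sqrt{\langle\mu(\mathcal D)\rangle\,\Delta}+\frac1m+\lambda+\kappa+\psi(r,s). \tag{14}$$

*Proof:* Let $F=F_k^S$, $V=C_{kk}+F$ and $\mathcal P_k=\mathcal D\setminus\mathcal E_k$. Put $\lambda_k=e(\mathcal E_k;F)-e(\mathcal E_k;V)$ and $u_k=H((C_{kk})_{\mathcal P_k}\mid Q_k(\mathcal T_k^A))$. Then

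$$\begin{aligned}
H(W_k)&\overset{(a)}{\lesssim}H(V)-H(F)\\
&=H(V_{\mathcal E_k^c})-H(F_{\mathcal E_k^c})+\lambda_k\\
&\overset{(b)}{\lesssim}H\big((C_{kk})_{\mathcal E_k^c}\big)+\lambda_k\\
&\overset{(c)}{\lesssim}u_k+H(Q_k(\mathcal T_k^A))+H(Q_k(\mathcal D))+\lambda_k,
\end{aligned}$$

where (a) is (5), (b) follows from (7), and (c) uses $\mathcal E_k^c\subseteq\mathcal P_k\cup\mathcal D^c$ and (6). With $u=\langle u_k\rangle$, this gives

$$\bar d\lesssim u+\psi(r,s)+\kappa+\lambda. \tag{15}$$

To bound $u$, fix an ordering of the cells and a realization of $(\mathcal G,\Theta)$. For $c\in\mathcal P_k$, let $\pi_k(c)$ be the entropy of the digit of $C_{kk}$ in $c$, given $Q_k(\mathcal T_k^A)$ and the earlier digits of $C_{kk}$ in $\mathcal P_k$, measured in units of $2N$ bits. Set $\pi_k(c)=0$ outside $\mathcal P_k$. Then $0\le\pi_k\le1$.

Taking expectations over $(\mathcal G,\Theta)$ and a uniform cell, the chain rule gives $\mathbb E\pi_k=u_k$. For distinct $j,k\in J$,

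$$\begin{aligned}
\mathbb E[\pi_j\pi_k]&\le\mathbb E\big[\pi_j(c)\,\mathbf 1\{c\in\mathcal P_j\cap\mathcal P_k\}\big]\\
&\overset{(a)}{\le}H\big((C_{jj})_{\mathcal P_j\cap\mathcal P_k}\mid Q_j(\mathcal T_j^A)\big)\\
&\overset{(b)}{\lesssim}H\big(Q_j(\mathcal T_j^{A\cup k})\big)-H\big(Q_j(\mathcal T_j^A)\big).
\end{aligned}$$

In (a), the digits outside $\mathcal P_j\cap\mathcal P_k$ are removed from the conditioning. Step (b) follows from (6), because $\mathcal P_k$ is disjoint from $\mathcal T_j^{A\cup k}$ and the two quantizations are nested. The last line averages to $\Delta$.

The sum $\sum_{k\in J}\pi_k(c)$ vanishes outside $\mathcal D$. The Cauchy–Schwarz inequality, with the average over index sets included, therefore yields

$$(mu)^2\lesssim\langle\mu(\mathcal D)\rangle\,\big(mu+m(m-1)\Delta\big).$$

Hence $u^2\lesssim u/m+\langle\mu(\mathcal D)\rangle\Delta$, and so $u\lesssim1/m+\sqrt{\langle\mu(\mathcal D)\rangle\Delta}$. Substituting in (15) proves the lemma. ∎

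## V. GENERAL ACHIEVABILITY SCHEME

Assume $M\ge KN$ and fix $\ell\in[K-1]$.

*Summary of the scheme:*

A *symbol* is a vector in $\mathbb C^N$. For $j\notin S$, a symbol of *type* $(j,S)$ is available at transmitter $j$, wanted by receiver $j$, and known at every receiver in $S$. Here "known" means known up to a linear combination of noise samples whose coefficients depend only on $\mathcal G$.

A round has phases $0,\dots,\ell$. In the first $\ell$ phases, one transmitter is active at a time, and each phase enlarges the sets $S$ by one. In the last phase, $\ell+1$ transmitters are active at a time.

*Encoding and transmission:*

Each transmitter $j$ starts with $K!$ data symbols of type $(j,\emptyset)$. We show by induction that phase $p$ starts with $p!\,(K-p)!$ symbols of each type $(j,S)$ with $|S|=p$.

In a slot of phase $p<\ell$, transmitter $j$ sends $K-p$ symbols of one type $(j,S)$ from $(K-p)N$ antennas, and the other transmitters are silent. For each $k\notin S\cup j$, the vector $G_{kj}(t)X_j(t)$ becomes a symbol of type $(j,S\cup k)$. Transmitter $j$ can compute it from its delayed local CSIT. Receiver $k$ has just observed it, and the receivers in $S$ can compute it because they know $X_j(t)$.

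Each type uses $p!\,(K-p-1)!$ slots. Each new type arises from $p+1$ old types, and so has $(p+1)!\,(K-p-1)!$ symbols, as claimed. The duration of the phase is

$$K\binom{K-1}{p}p!\,(K-p-1)!=K!.$$

In phase $\ell$, each set $B$ of $\ell+1$ users is given $\ell!\,(K-\ell)!$ slots. In each of them, every $j\in B$ sends one symbol of type $(j,B\setminus j)$ from $N$ antennas. This phase lasts $K!\,(K-\ell)/(\ell+1)$ slots.

Every input is linear in the data, with coefficients that are polynomials in the channel entries. The power constraint is therefore met by i.i.d. $\mathcal{CN}(0,P/c_0)$ data entries, for a constant $c_0$ independent of $P$.

*Decoding:*

In phase $\ell$, receiver $j\in B$ knows all the interfering symbols. It subtracts them and inverts its $N\times N$ direct channel.

It then works backwards through the phases. For one of its own slots in phase $p$, it has its own observation and the $K-p-1$ symbols generated in that slot. These are the images of the transmitted symbols under a square Gaussian matrix of order $(K-p)N$, which is almost surely invertible.

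Receiver $j$ thus obtains its $NK!$ data entries plus noise. Given $\mathcal G$, this noise is Gaussian and independent of all the data. Its covariance $\Sigma$ is almost surely finite and does not depend on $P$. Coding over independent rounds achieves at least

$$\mathbb E\log_2\det\!\big(I+\tfrac P{c_0}(I+\Sigma)^{-1}\big)$$

bits per user per round. By Fatou's lemma, this is at least $(NK!-o(1))\log_2P$. Consequently,

$$d_\Sigma\ge\frac{NK}{\ell+\frac{K-\ell}{\ell+1}}=\frac{NK(\ell+1)}{K+\ell^2}.$$

For $\ell=\lfloor\sqrt K\rfloor$, the right side is at least $N(\ell+1)/2>N\sqrt K/2$. This proves (1).

## VI. ANY NUMBER OF USERS - CONVERSE

Let $K\ge4$. Apply Lemma 3 with $r=0$, $m=\lceil\sqrt K\rceil$, $s=K-m$, and $\mathcal D$ equal to the set of all cells. By (12) with $s'=0$,

$$\varepsilon:=\varphi(1,s)\le\frac1{K-m+1}\le\frac1{K-\sqrt K}.$$

Inequality (10) with $A=\emptyset$ gives $\kappa\lesssim0$ and $\psi(0,s)\lesssim0$. From (8), (9) and (13) we obtain $\Delta\lesssim\varepsilon$ and $\lambda\lesssim(m-1)\varepsilon$. Hence, by (4) and (14),

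$$\frac{d_\Sigma}N\le\frac K{\sqrt{K-\sqrt K}}+\sqrt K+\frac K{\sqrt K-1}\le(\sqrt K+1)+\sqrt K+(\sqrt K+2).$$

This proves (2).

## VII. MANY USERS - CONVERSE

Two improvements lead to the constant $1/2$. We make $\lambda$ negligible by showing that its two erasure costs nearly cancel. We also choose $\mathcal D$ so that (12) imposes a trade-off between $\mu(\mathcal D)$ and $\Delta$. The cancellation needs a lower bound on erasure costs.

**Lemma 4.** *Let $A,S,B,\{k\}$ be disjoint, with $|B|=b\ge1$. If $r'\ge1$ and $r+r'+s+b\le K$, then*

$$\big\langle e(\mathcal T_B^A;F_k^S)\big\rangle\ \gtrsim\ \frac b{r'}\big[\varphi(r',s+b-1)-\psi(r,s)\big]. \tag{16}$$

*Proof:* Write $\mathcal T=\mathcal T_B^A$, $Q_j=Q_j(\mathcal T_j^A)$, $V=V_k^{B,S}$ and $F=F_k^S$. Then

$$\begin{aligned}
\sum_{j\in B}I(W_j;V\mid Q_j)&=\sum_{j\in B}\big[H(W_j)-H(Q_j)-H(W_j\mid Q_j,V)\big]\\
&\overset{(a)}{\lesssim}I(W_B;V\mid Q_B)\\
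&\overset{(b)}{\lesssim}\mu(\mathcal T)+H(V_{\mathcal T^c}\mid Q_B)-H(F)\\
&\overset{(c)}{\lesssim}e(\mathcal T;F).
\end{aligned} \tag{17}$$

Step (a) uses the independence of the messages and the subadditivity of entropy. Step (b) uses $H(V\mid W_B)\gtrsim H(F)$. Step (c) follows from (6) and (7), since $\mathcal T_j^A\subseteq\mathcal T$ for all $j\in B$.

Fix $j\in B$ and, for this paragraph, condition on $\mathcal G$ only. The pair $\Omega=(\mathcal T_j^A,Q_j)$ is generated from $W_j$, the backgrounds of the receivers in $A$, and fresh randomness. Put $U_k=V_k^{\{j\},\,S\cup(B\setminus j)}$. Since $k\notin A$, the triples $(W_j,\Omega,V_k^{B,S})$ and $(W_j,\Omega,U_k)$ have the same law. Now let $A'$ be a set of $r'$ indices disjoint from $A\cup S\cup B$. The variables $U_k$, $k\in A'$, are independent given $(W_j,\Omega)$. Therefore

$$I(W_j;U_{A'})\le H(\Omega)+\sum_{k\in A'}I(W_j;V_k^{B,S}\mid\Omega).$$

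Restoring the conditioning on $\Theta$ and averaging gives

$$\varphi(r',s+b-1)\lesssim\psi(r,s)+r'\big\langle I(W_j;V\mid Q_j)\big\rangle.$$

Combining this with (17) proves the lemma. ∎

### A. Choice of parameters

Fix an integer $T\ge6$ and define

$$m=\lceil\sqrt{TK}\rceil+1,\qquad q=\Big\lfloor\frac K{T^2(m-1)}\Big\rfloor,\qquad b=q(m-1),\qquad s'=\Big\lceil\frac KT\Big\rceil,$$

$$r_i=T^{2i+2},\qquad s_i=\lceil(1-2/T)K\rceil+ib,\qquad 0\le i\le T.$$

Since $s_T\le(1-1/T)K+1$, for $K$ large in terms of $T$ we have $2r_T+s_T+m\le K$, $m\le s'\le s_0$ and $q\ge3$. All the index sets used below then exist.

Let $\varepsilon=\varphi(1,s_0)$ and $\tau=f(s')$. By (12), $\tau+(1-3/T)K\varepsilon\le1$. It follows that

$$\varepsilon\le\frac2K,\qquad \tau\varepsilon\le\frac T{4(T-3)K}. \tag{18}$$

By Lemma 2, the numbers $a_i=\varphi(r_i,s_i)/r_i$ satisfy $\varepsilon\ge a_0\ge\dots\ge a_T\ge0$. We can therefore fix an $i<T$ with

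$$a_i-a_{i+1}\le\varepsilon/T. \tag{19}$$

We apply Lemma 3 with $s=s_i$ and with $r$ uniform on $\{r_i,\dots,Tr_i-1\}$. The average over $r$ is denoted by $\mathbb E_r$. From (13) and a telescoping sum,

$$\psi(r,s)\lesssim\frac{r_{i+1}\varepsilon}T,\qquad \mathbb E_r\Delta\le\frac{\psi(Tr_i,s)}{(T-1)r_i}\lesssim\frac{T\varepsilon}{T-1}. \tag{20}$$

### B. Choice of the pattern $\mathcal D$

Given $J$, choose a uniform superset $J_0$ of size $s'$ and a uniform index $k_0\notin J_0$. These may meet $A$ or $S$. Set $\mathcal D=\mathcal T(J_0,\emptyset,\{k_0\})$ and $V_0=\sum_{j\in J_0}C_{k_0j}$.

The background is zero here, so (11) gives $\mu(\mathcal D)\lesssim H(V_0)$. By (10) and the independence of the messages,

$$\sum_{k\in J_0}H(Q_k(\mathcal D))\lesssim\sum_{k\in J_0}I(W_k;V_0)\lesssim1.$$

The pair $(J_0,k_0)$ is uniform, and given this pair, a uniform element of $J$ is uniform in $J_0$. Hence

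$$\langle\mu(\mathcal D)\rangle\lesssim\tau,\qquad\kappa\lesssim\frac1{s'}\le\frac TK. \tag{21}$$

### C. Cancellation of the erasure costs

For the first term of $\lambda$, inequalities (9) and (13) and Lemma 2 give

$$\big\langle e(\mathcal E_k;F_k^S)\big\rangle\lesssim(m-1)\frac{\varphi(r+1,s)}{r+1}\le(m-1)a_i. \tag{22}$$

For the second term, take disjoint $A,S,B,\{k\}$ with $|B|=b$. The quantity $g(r)=\langle\mu(\mathcal T_B^A)\rangle$ lies in $[0,1]$, and the patterns shrink as $A$ grows. Another telescoping sum gives

$$\mathbb E_r\big\langle\mu(\mathcal T_B^A\setminus\mathcal T_B^{A\cup k})\big\rangle=\mathbb E_r[g(r)-g(r+1)]\le\frac1{(T-1)r_i}\le\frac2{T^3}. \tag{23}$$

Also, (7) and $H(C_{kk})\le H(W_k)$ show that every pattern $\mathcal T$ satisfies

$$e(\mathcal T;C_{kk}+F_k^S)\gtrsim e(\mathcal T;F_k^S)-2H(W_k). \tag{24}$$

Partition $B$ uniformly into $q$ blocks of size $m-1$. Jointly with $(A,S,k)$, each block has the distribution of $J\setminus k$. Therefore

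$$\begin{aligned}
q\,\mathbb E_r\big\langle e(\mathcal E_k;C_{kk}+F_k^S)\big\rangle&\overset{(a)}{\ge}\mathbb E_r\big\langle e(\mathcal T_B^{A\cup k};C_{kk}+F_k^S)\big\rangle\\
&\overset{(b)}{\gtrsim}\mathbb E_r\big\langle e(\mathcal T_B^A;F_k^S)\big\rangle-\frac2{T^3}-2\bar d\\
&\overset{(c)}{\gtrsim}b\Big(a_{i+1}-\frac\varepsilon T\Big)-\frac2{T^3}-2\bar d.
\end{aligned}$$

Step (a) is (9), and step (b) combines (24), (8) and (23). Step (c) is Lemma 4 with $r'=r_{i+1}$, together with (20) and $\varphi(r',s+b-1)\ge\varphi(r_{i+1},s_{i+1})$.

Dividing by $q$, subtracting from (22) and using (19), we obtain

$$\mathbb E_r\lambda\lesssim\frac{2(m-1)\varepsilon}T+\frac2{T^3q}+\frac{2\bar d}q. \tag{25}$$

### D. Sum-DoF

Average (14) over $r$, using the concavity of the square root. Substituting (18), (20), (21) and (25) gives

$$\Big(1-\frac2q\Big)\bar d\ \lesssim\ \frac T{2\sqrt{(T-1)(T-3)K}}+\frac1m+\frac{4(m-1)}{TK}+\frac2{T^3q}+\frac{T+2r_T}K.$$

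Apart from $\bar d$, every quantity here depends only on $K$ and $T$. Let $P\to\infty$ and use (4). As $K\to\infty$ with $T$ fixed, we have $m\sim\sqrt{TK}$ and $q\sim\sqrt K/T^{5/2}$. Thus

$$\limsup_{K\to\infty}\ \sup_{M,N}\ \frac{d_\Sigma}{N\sqrt K}\le\frac T{2\sqrt{(T-1)(T-3)}}+\frac7{\sqrt T}.$$

The right side tends to $1/2$ as $T\to\infty$. This proves (3) and completes the proof of Theorem 1.

## VIII. DISCUSSION OF RESULTS

### A. The constant 1/2

The converse and the scheme express the same trade-off. If a fraction $\tau$ of the signal space is shared by many transmitters, a typical receiver can learn about $\varepsilon=(1-\tau)/K$ of normalized information about a typical interferer. This limits the overlap of two users to about $\varepsilon$. The second-moment bound then gives, to first order, $\bar d^{\,2}\le\tau(1-\tau)/K$. The maximum occurs at $\tau=1/2$, and for $\ell\approx\sqrt K$ the scheme spends asymptotically half of its time in the last phase.

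### B. Delayed CSIT vs instantaneous CSIT

When $M\ge KN$, instantaneous local CSIT gives $NK$ sum-DoF by zero-forcing, while no CSIT gives $N$ [14]. To first order, delayed local CSIT gives half the geometric mean of these two values. Additional transmit antennas do not change the leading term, because (3) is uniform in $M$.

### C. Comparison with earlier schemes

For $N=1$ and $\ell=1$, the inner bound (1) equals the value $2K/(K+1)$ of [3]. With $\ell=7$, it exceeds the limit $64/15$ of [4] for every $K\ge57$. It is not optimal for all small $K$: for $K=4$ it gives $8/5$, whereas [4] achieves $108/65$.

### D. Local CSIT vs global CSIT

Lemma 1 requires the background to be independent of the links leaving the transmitters in $J$. This fails under global delayed CSIT, so the outer bounds (2) and (3) make no claim about that model.

## IX. CONCLUSION

We have shown that the $K$-user MIMO IC with $M\ge KN$ and delayed local CSIT has $(\frac12+o(1))N\sqrt K$ sum-DoF. A linear scheme achieves this value, and the converse applies to all codes. The exact sum-DoF for a fixed $K\ge3$ and the size of the second-order term are not determined here. For $M<KN$ the outer bounds still hold, but we do not claim that they are tight.

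## APPENDIX A: PROOF OF LEMMA 1

Write $V_A=V_A^{J,S}$ and $F_k=F_k^S$.

### Recovery of the quantized input

Let $\mathbf W'$ collect the copies of $W_J$ drawn for the nonempty subsets of $A$. Given $(V_A,\mathcal G)$, they are independent of $W_J$. Hence

$$H(Q_j(\mathcal T)\mid V_A)\lesssim H(Q_j(\mathcal T)\mid\mathbf W').$$

In a slot where $\mathcal T$ has level $\theta_t<L$, the variable $\Theta$ identifies a copy whose input lies within $2^{\theta_t}$ of $X_j(t)$. This leaves at most $9^M$ values for $\lfloor X_j(t)/2^{\theta_t}\rfloor$. The slots with $\theta_t=L$ are determined by $(\lfloor X_j(t)/2^L\rfloor)_t$, which has $O(n)$ bits by Appendix B.

Thus $H(Q_j(\mathcal T)\mid V_A)\lesssim0$. Since $Q_j(\mathcal T)$ is a function of $(W_j,\mathcal G,\Theta)$, inequality (10) follows.

### A one-slot estimate

Consider one antenna of one receiver in one slot. Fix two stacked inputs $x,x'$ for the transmitters in $J$. Let $l$ be the level that the raw pattern assigns to $\sigma=\|x-x'\|$. Fix also two background values $y,y'$, and put

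$$\gamma=\lfloor y'/2^l\rfloor-\lfloor y/2^l\rfloor \pmod{2^{L-l}}.$$

We claim that there are nonnegative weights $w_l(\gamma)$ and a constant $c_1=c_1(K)$ such that

$$\Pr\{\text{the two outputs agree}\}\le4^{-l}w_l(\gamma),\qquad\sum_\gamma w_l(\gamma)\le c_1. \tag{26}$$

The probability is over the current channel coefficients from $J$ to this antenna.

The image $z$ of $x-x'$ is $\mathcal{CN}(0,\sigma^2)$. Identify $\mathbb C$ with $\mathbb R^2$. Allowing for rounding, agreement requires

$$z\in y'-y+2^L\mathbb Z^2+[-K,K]^2.$$

Each of these squares has area $4K^2$. They are indexed by the points $\nu\in\mathbb Z^2$ with $\nu\equiv\gamma\pmod{2^{L-l}}$, and the square indexed by $\nu$ lies inside $2^l(\nu+[-K-1,K+1]^2)$. Let $\rho(\nu)$ be the distance from the origin to $\nu+[-K-1,K+1]^2$.

*Case 1) $l=0$:* Here $\sigma\le1$. The square indexed by $\nu$ has probability at most $\Pr\{|z|\ge\rho(\nu)\}\le e^{-\rho(\nu)^2}$.

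*Case 2) $0<l<L$:* Here $2^{l-1}<\sigma\le2^l$. On the square indexed by $\nu$, the density of $z$ is at most $\frac4\pi4^{-l}e^{-\rho(\nu)^2}$.

In both cases we may take $w_l(\gamma)=6K^2\sum_{\nu\equiv\gamma}e^{-\rho(\nu)^2}$. The sum of $e^{-\rho(\nu)^2}$ over all of $\mathbb Z^2$ is finite and depends only on $K$.

*Case 3) $l=L$:* Here $\sigma>2^{L-1}$, and $\gamma$ takes a single value. Each real component of $z$ has a unimodal density with maximum $1/(\sigma\sqrt\pi)$. After reduction modulo $2^L$, its density is at most $1/(\sigma\sqrt\pi)+2^{-L}\le3\cdot2^{-L}$. We may take $w_L=36K^2$.

This proves (26).

### The erasure cost

There is nothing to prove if $A=\emptyset$. Otherwise, by (8), it suffices to prove (11) for the raw pattern $\theta$ of $(J,S,A)$. In this subsection, entropies are in bits and all conditioning is displayed. Write $|\theta|=\sum_t\theta_t$, and let $[F]_\theta$ denote the digits of $F$ outside the pattern.

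Split $\mathcal G$ into the links $\mathcal G_J$ leaving the transmitters in $J$ and the remaining links $\mathcal G_0$. Fix a value of $\mathcal G_0$. Because the CSIT is local, the variables $\mathcal G_J$, $W_J$ and $F_k$, $k\in A$, are then mutually independent. For deterministic $\theta$, let $p_{k,\theta}$ be the probability mass function of $[F_k]_\theta$.

Let $\mathbb P$ be the law of $(\mathcal G_J,W_J,F_A,W'_J,F'_A)$. Let $\mathbb Q$ be the law under which $\mathcal G_J$, $(W_J,F_A)$ and $(W'_J,F'_A)$ are independent with the same marginals. If $V'_A$ denotes the output generated by the primed variables, then

$$\frac{d\mathbb P}{d\mathbb Q}=\frac{\mathbf 1\{V_A=V'_A\}}{p(V_A\mid\mathcal G_J)},\qquad D(\mathbb P\|\mathbb Q)=H(V_A\mid\mathcal G_J).$$

Under either law, $\theta$ is a function of $(\mathcal G_J,W_J,W'_J)$. Consider the test function

$$\Gamma=\mathbf 1\{V_A=V'_A\}\prod_{k\in A}\frac{4^{N|\theta|}}{p_{k,\theta}([F'_k]_\theta)}.$$

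To bound $\mathbb E_{\mathbb Q}\Gamma$, fix the two messages, the two backgrounds and a deterministic pattern $\vartheta$. Because the CSIT is delayed, both inputs in slot $t$ are determined by the channels of earlier slots. So is the event $\theta_t=\vartheta_t$. The current channel rows at the $N|A|$ receive antennas are independent of the past and of each other. Applying (26) slot by slot gives

$$\Pr_{\mathcal G_J}\{V_A=V'_A,\ \theta=\vartheta\}\le\prod_{k\in A}4^{-N|\vartheta|}\prod_{t=1}^n\prod_{a=1}^Nw_{\vartheta_t}\big(\gamma_{k,a}(t)\big),$$

where $\gamma_{k,a}(t)$ is the difference of $[F'_k]_\vartheta$ and $[F_k]_\vartheta$ at antenna $a$ in slot $t$.

Now average over $F'_A$. For each $k$, the probability of each value of $[F'_k]_\vartheta$ cancels the denominator of $\Gamma$. By (26), the remaining sum of weights is at most $c_1^{nN}$. Summing over $\vartheta$, we obtain

$$\mathbb E_{\mathbb Q}\Gamma\le(L+1)^n\,c_1^{nN|A|}.$$

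Jensen's inequality gives $\mathbb E_{\mathbb P}\log_2\Gamma\le D(\mathbb P\|\mathbb Q)+\log_2\mathbb E_{\mathbb Q}\Gamma$. On the other hand, cross-entropy is at least entropy, and $\mathbb P$ is symmetric in the primed and unprimed variables. Hence

$$\mathbb E_{\mathbb P}\log_2\Gamma\ge\sum_{k\in A}\Big[2N\,\mathbb E|\theta|+H\big([F_k]_\theta\mid\theta,\mathcal G_J\big)\Big].$$

Finally, average over $\mathcal G_0$ and use $H(V_A\mid\mathcal G)=I(W_J;V_A\mid\mathcal G)+\sum_{k\in A}H(F_k\mid\mathcal G)$. This gives

$$\sum_{k\in A}\Big[2N\,\mathbb E|\theta|+H([F_k]_\theta\mid\theta,\mathcal G)-H(F_k\mid\mathcal G)\Big]\le I(W_J;V_A\mid\mathcal G)+n\log_2(L+1)+nNK\log_2c_1.$$

Dividing by $2NnL$ and inserting $\Theta$ in the conditioning proves (11). ∎

## APPENDIX B: THE FINITE-ALPHABET REDUCTION

Entropies in this appendix are in bits, and implied constants depend only on $K,M,N$. We use the following standard bound. A random vector $U\in\mathbb Z^p$ with $\mathbb E\|U\|^2\le cp$ satisfies

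$$H(U)\le\frac p2\log_2\!\big(2\pi e(c+\tfrac1{12})\big). \tag{27}$$

It follows by adding a uniform dither and comparing with a Gaussian vector. Since $P\le4^L$, it shows that $(\lfloor X_j(t)/2^L\rfloor)_t$ has $O(n)$ bits.

To prove (5), let $\tilde Y_k(t)=\sum_j\lfloor G_{kj}(t)X_j(t)\rfloor$. Each coordinate of $Y_k-\tilde Y_k$ is the noise plus an independent rounding error of modulus at most $\sqrt2K$. Therefore

$$I(W_k;Y_k\mid\tilde Y_k,\mathcal G)\le h(Y_k-\tilde Y_k)-h(Z_k)\le nN\log_2(1+2K^2).$$

Since $G_{kj}(t)$ is independent of $X_j(t)$, we have $\sum_t\mathbb E\|\tilde Y_k(t)\|^2=O(n4^L)$. By (27), reducing $\tilde Y_k$ modulo $2^L$ discards $O(n)$ bits. Fano's inequality now gives

$$H(W_k)\le I\Big(W_k;\sum_{j}C_{kj}\,\Big|\,\mathcal G\Big)+O(n).$$

Removing the independent interferers outside $S$ cannot decrease this mutual information. The remaining interference has the law of $F_k^S$ given $(W_k,\mathcal G)$. This proves (5).

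To prove (6), observe that the digits of $C_{kj}(t)$ above level $\theta_t$ are determined by $\lfloor G_{kj}(t)X_j(t)/2^{\theta_t}\rfloor$. This vector differs from $\lfloor G_{kj}(t)\lfloor X_j(t)/2^{\theta_t}\rfloor\rfloor$ by an integer vector of norm $O(1+\|G_{kj}(t)\|)$. By (27), these differences have $O(n)$ bits in total.

To prove (7), observe that the upper digits of a signed sum are determined by those of its terms and by one carry per real coordinate and slot. Each carry has magnitude at most $K$, so the carries have $O(n)$ bits in total. ∎
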